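\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathrm{box}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\title[Random interpolation in complete Pick spaces]{The 0-1 Law for Random Interpolating Sequences in Complete Pick Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a random sequence is almost surely interpolating for an arbitrary complete Pick space. The sequence may be any Poisson process, or any sequence of independent points subject to a mild non-degeneracy assumption, which for uniformly distributed arguments is automatic in every holomorphic complete Pick space. No symmetry of the space or of the distribution is required. The criterion has three parts: the mean measure is Carleson, the expected number of close pairs is finite, and a moment condition excludes large clusters. The last part is redundant in the Dirichlet spaces $\cD_\alpha$, $0\le\alpha<1$, and in the Drury--Arveson space, but not in the classical Dirichlet space. For Poisson processes we also find the expected norm of the Gram matrix up to absolute constants.
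\end{abstract}

\maketitle

\section{Introduction}

A sequence of independent random points is interpolating either with probability one or with probability zero. The random interpolation problem is to read off from the distribution of the points which case occurs. Its appeal is that the answer can be much simpler than the deterministic description, which in Dirichlet spaces involves the capacities of all finite unions of arcs \cite{St}. The problem has so far been studied one space at a time. In this paper we solve it for all complete Pick spaces.

By a \emph{complete Pick space} we mean a reproducing kernel Hilbert space $H$ on a set $X$ with kernel
\begin{equation}\label{kernel}
k(x,y)=\frac1{1-\langle b(x),b(y)\rangle},
\end{equation}
where $b$ is an injective map of $X$ into the open unit ball of $\ell^2$ which vanishes at some base point. Every separable space with an irreducible complete Pick kernel takes this form after a rescaling \cite{AM}. Examples are the Dirichlet spaces $\cD_\alpha$ on the disc, with kernels $(1-z\bar\zeta)^{\alpha-1}$ for $0\le\alpha<1$ and $-(z\bar\zeta)^{-1}\log(1-z\bar\zeta)$ for $\alpha=1$. Thus $\cD_0$ is the Hardy space and $\cD_1=\cD$ is the classical Dirichlet space. Further examples are the superharmonically weighted Dirichlet spaces \cite{Sh} and the Drury--Arveson spaces in finitely or infinitely many variables.

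For a sequence $\Lambda$ in $X$ put
\[
\mu_\Lambda=\sum_{\lambda\in\Lambda}\frac{\delta_\lambda}{k(\lambda,\lambda)}.
\]
The sequence is (universally) \emph{interpolating} if restriction maps $H$ into and onto $L^2(\mu_\Lambda)$. It is \emph{separated} if the distances between its terms in the metric
\[
\rho(x,y)=\Big(1-\frac{|k(x,y)|^2}{k(x,x)k(y,y)}\Big)^{1/2}
\]
are bounded below. We write $[\mu]$ for the least $C$ such that $\int|f|^2d\mu\le C\|f\|^2$ on $H$, and call $\mu$ a \emph{Carleson measure} if $[\mu]<\infty$. Aleman, Hartz, McCarthy and Richter \cite{AHMR} proved that in a complete Pick space $\Lambda$ is interpolating, for $H$ or equivalently for its multiplier algebra, if and only if $\Lambda$ is separated and $\mu_\Lambda$ is a Carleson measure.

Most work on the random problem concerns \emph{Steinhaus sequences}, which have prescribed radii and independent uniform directions. Cochran \cite{Co} and Rudowicz \cite{Ru} settled the case of the Hardy space. Chalmoukis, Hartmann, Kellay and Wick \cite{CHKW}, whose paper is our starting point, treated $\cD_\alpha$. They found that almost sure interpolation is equivalent to almost sure separation for $\alpha<1/2$, and to being almost surely a zero sequence for $\alpha\ge1/2$. Dayan, Wick and Wu \cite{DWW} considered the polydisc and Besov--Sobolev spaces on the ball, and Chalmoukis, Dayan and Lamberti \cite{CDL} described random Carleson sequences for the Hardy spaces of these domains. Hartmann and Massaneda \cite{HM} replaced the Steinhaus model by inhomogeneous Poisson processes in the disc. They characterized hyperbolic separation and the Carleson condition of the Hardy space, and drew consequences for interpolation in Hardy, Bloch and weighted Dirichlet spaces. To our knowledge, no necessary and sufficient condition was known for general distributions even in $\cD$, or for Steinhaus sequences in a general complete Pick space on the disc.

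\subsection{The random sequences}
We give $X$ the Borel structure induced by $b$. A \emph{random sequence} $\Lambda$ will be one of the following.
\begin{itemize}
\item A Poisson process with an arbitrary $\sigma$-finite intensity $\nu$. We then put $\nu_2=\nu\otimes\nu$.
\item A sequence of independent points $\lambda_n$, with laws $p_n$, such that for some $0<\varepsilon\le1$
\begin{equation}\label{diffuse}
C_0:=\sup_{n}\sup_{x\in X}\EE|k(\lambda_n,x)|^\varepsilon<\infty .
\end{equation}
We then put $\nu=\sum_np_n$ and $\nu_2=\sum_{n\ne n'}p_n\otimes p_{n'}$.
\end{itemize}
We assume that $\nu$ has no atoms, so that the points are almost surely distinct. The measures $\nu$ and $\nu_2$ give the expected numbers of points and of ordered pairs.

Suppose that $H$ consists of holomorphic functions on the unit ball $\BB$ of a finite-dimensional space, with base point $0$. Then \eqref{diffuse} holds for every Steinhaus sequence, whether or not $H$ is rotation invariant. Indeed $\Re k>0$, so the mean value property gives
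\[
\EE|k(\lambda_n,x)|^{1/2}\le\sqrt2\,\Re\EE\,k(\lambda_n,x)^{1/2}=\sqrt2 .
\]

\subsection{The 0-1 law}
Let $\sigma=\EE\mu_\Lambda$ be the \emph{mean measure}, so that $d\sigma(x)=d\nu(x)/k(x,x)$. For $m=1,2,\dots$ define
\begin{gather*}
\Gamma_m(x)=\{y\in X:\ k(y,y)\le k(x,x)\le m|k(x,y)|\},\\
\theta_m(x)=\frac{k(x,x)}m\,\sigma(\Gamma_m(x)).
\end{gather*}
In the Hardy space $\Gamma_m(x)$ is roughly the part lying in $\{|z|\le|x|\}$ of a Carleson window of side $m(1-|x|)$ around $x$. In $\cD$ the side is roughly $(1-|x|)^{1/m}$. Our main result is the following.

\begin{theorem}\label{main}
Let $H$ be a complete Pick space and $\Lambda$ a random sequence. Then $\Lambda$ is interpolating for $H$ with probability $1$ if the three conditions below hold, and with probability $0$ otherwise.
\begin{itemize}
\item[(M)] The mean measure $\sigma$ is a Carleson measure.
\item[(S)] For some $\delta>0$ we have $\nu_2\{(x,y):\rho(x,y)<\delta\}<\infty$.
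\item[(C)] For some $L\ge1$ we have
\begin{equation}\label{cluster}
\int_X\Big(\frac{\theta_m}{L}\Big)^{Lm}d\nu\le1,\qquad m=1,2,\dots
\end{equation}
\end{itemize}
\end{theorem}

We call (C) the \emph{cluster condition}. Its necessity requires some assumption such as \eqref{diffuse}: an infinite deterministic sequence violates (C), since $\theta_1\ge1$ at each of its points.

\subsection{Random Carleson measures and Gram matrices}
A guiding idea of \cite{CHKW} is that for random sequences the capacitary condition should reduce to a condition on single boxes. Put
\[
B(x,r)=\{y\in X:|k(x,y)|\ge1/r\},\qquad[\mu]_\bx=\sup_{x\in X,\ r>0}\frac{\mu(B(x,r))}r .
\]
In $\cD_\alpha$, $[\mu]_\bx<\infty$ is the usual one-box condition, which for $\alpha>0$ is strictly weaker than the Carleson condition \cite{St}. The next theorem shows that the idea is correct in every complete Pick space and without rotation invariance, once the mean measure is taken into account.

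\begin{theorem}\label{carleson}
For a random sequence in a complete Pick space the following are equivalent:
\begin{itemize}
\item[(a)] $\mu_\Lambda$ is almost surely a Carleson measure;
\item[(b)] $\mu_\Lambda$ is a Carleson measure with positive probability;
\item[(c)] {\rm(M)} holds, and $[\mu_\Lambda]_\bx<\infty$ with positive probability;
\item[(d)] {\rm(M)} and {\rm(C)} hold.
\end{itemize}
\end{theorem}

The number $[\mu_\Lambda]$ equals the norm of the Gram matrix $G_\Lambda$ of the normalized kernels at the points of $\Lambda$. The matrix Chernoff inequality, which was brought to this subject in \cite{CDL}, bounds such norms with a loss depending on the dimension. For complete Pick kernels there is a two-sided estimate with no loss.

\begin{theorem}\label{gram}
For every complete Pick space and every Poisson process,
\[
1+\EE\|G_\Lambda\|\simeq\inf\big\{L\ge\max(1,[\sigma]):\ \eqref{cluster}\text{ holds}\big\},
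\]
with absolute constants.
\end{theorem}

This is in the spirit of the dimension-free estimates of Lata{\l}a, van Handel and Youssef \cite{LHY}, which concern matrices with independent entries.

\subsection{Dirichlet spaces and the Drury--Arveson space}
For power kernels the cluster condition can be dropped, whatever the distribution of the points.

\begin{coro}\label{power}
Let $H$ have kernel $(1-\langle z,\zeta\rangle)^{-a}$ on $\BB$, where $0<a\le1$. A random sequence is almost surely interpolating for $H$ if and only if {\rm(M)} and {\rm(S)} hold.
\end{coro}

This covers $\cD_\alpha$ for $0\le\alpha<1$. It fails for $\alpha=1$, and it fails for general kernels even in the Steinhaus model.

\begin{theorem}\label{examples}
Conditions {\rm(M)} and {\rm(S)} do not imply {\rm(C)}. There are counterexamples
\begin{itemize}
\item[(i)] among Poisson processes in the classical Dirichlet space;
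\item[(ii)] among Steinhaus sequences in a rotation invariant complete Pick space on the disc.
\end{itemize}
\end{theorem}

\subsection{Random zero sequences}
In the invariant setting, (M) is exactly the condition for being a zero sequence, that is, for some nonzero $f\in H$ to vanish on $\Lambda$. The zero sequence law below is due to Bogdan \cite{Bo} for $\cD$ and is proved in \cite{CHKW} for $\cD_\alpha$, by means of tangential boundary limits. Our proof uses no boundary theory.

\begin{theorem}\label{zero}
Let $H$ be a complete Pick space on $\BB$ with kernel $\sum_ja_j\langle z,\zeta\rangle^j$, $a_0=1$, and let $\Lambda$ be a Steinhaus sequence with radii $0<r_n\to1$. If $\sum_n1/k(\lambda_n,\lambda_n)<\infty$, then {\rm(M)} holds and $\Lambda$ is a zero sequence. Otherwise {\rm(M)} fails and $\Lambda$ is almost surely not a zero sequence.
\end{theorem}

The sequence in Theorem \ref{examples}(ii) is therefore almost surely a separated zero sequence which is not interpolating. So clustering gives a third regime besides the two found in \cite{CHKW}.

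\subsection{Organization of the paper}
Section \ref{prelim} collects deterministic and probabilistic tools. Section \ref{suff}, the core of the paper, shows that (M) and (C) imply the Carleson condition, and Section \ref{nec} proves the converse. Section \ref{sep} deals with separation and completes the proof of Theorem \ref{main}. Concrete spaces are discussed in Section \ref{appl}, and zero sequences in an annex.

We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. In Sections \ref{prelim}--\ref{nec} all unspecified constants are absolute. The restriction of a measure $\mu$ to a set $E$ is denoted by $\mu_E$.

\section{Preliminaries}\label{prelim}

\subsection{The geometry of the kernel}
We identify $x$ with $b(x)$ and put
\[
D(x,y)=1-\langle x,y\rangle,\qquad d=|D|,\qquad w(x)=D(x,x),\qquad K=\Re k .
\]
Thus $B(x,r)=\{y:d(x,y)\le r\}$, $B(x,2)=X$, $d\sigma=w\,d\nu$ and $1/2\le K\le1/d$. If $B=B(x,r)$ we write $sB=B(x,sr)$. Expanding the inner products gives
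\begin{gather*}
2\Re D(x,y)=|x-y|^2+w(x)+w(y),\\
D(x,z)-D(x,y)-D(y,z)=\langle x-y,y-z\rangle-w(y).
\end{gather*}
Hence $w(x)\le2d(x,y)$, and by the Cauchy--Schwarz inequality
\[
|D(x,z)-D(x,y)-D(y,z)|\le2\sqrt{d(x,y)d(y,z)} .
\]
In particular $\sqrt d$ satisfies the triangle inequality, as is well known. If $d(x,x')\le r$ and $d(x,y)\ge4r$, it follows that $d(x',y)\ge d(x,y)/4$ and $|D(x',y)-D(x,y)|\le\frac52\sqrt{r\,d(x,y)}$. Therefore
\begin{equation}\label{CZ}
|K(x,y)-K(x',y)|\le10\,r^{1/2}d(x,y)^{-3/2}.
\end{equation}

For a nonnegative kernel $J$ and positive measures $\eta,\tau$ write
\[
\cE_J(\eta,\tau)=\iint J(x,y)\,d\eta(x)\,d\tau(y),\qquad\cE_J(\eta)=\cE_J(\eta,\eta).
\]
It is enough to prove inequalities between such energies for measures carried by a set on which $w$ is bounded below, since the general case follows by monotone convergence. On such a set $k$ is bounded. We use this reduction without further comment.

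Let $\mu$ be finite, and let $Tg(x)=\int K(x,y)g(y)\,d\mu(y)$. The adjoint of the embedding $H\to L^2(\mu)$ sends $g$ to $\int g(y)k(\cdot,y)\,d\mu(y)$, and for real $g$ the squared norm of this vector is $\int g\,Tg\,d\mu$. So, as in \cite{ARS},
\begin{equation}\label{dual}
\cE_K(\mu_E)\le[\mu]\,\mu(E),\qquad[\mu]\le2\|T\|_{L^2(\mu)\to L^2(\mu)}.
\end{equation}
The function $f=1/(D(\cdot,x)+r)$ is the restriction to $X$ of $(1+r)^{-1}$ times the Drury--Arveson kernel at $x/(1+r)$. Thus $\|f\|^2\le1/(2r)$. Also $\Re f\ge1/(2r)$ on $B=B(x,r)$. Integrating $f$ over $B$ we obtain
\begin{equation}\label{growth}
\mu(B)^2\le2r\,\cE_K(\mu_B),\qquad\text{and hence}\qquad[\mu]_\bx\le2[\mu].
\end{equation}
Carleson measures are finite because $1\in H$. Finally,
\[
\Gamma_m(x)=B(x,mw(x))\cap\{w\ge w(x)\},\qquad\theta_m\le[\sigma]_\bx\le2[\sigma].
\]
It follows that if \eqref{cluster} holds for $L$, then it holds for all $L'\ge\max(L,2[\sigma])$.

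\subsection{A testing lemma}
For the Drury--Arveson space in finitely many variables, results of the following type are due to Arcozzi, Rochberg and Sawyer \cite{ARS} and to Tchoundja \cite{Tc}. We need an absolute constant, so we include a proof. It follows the good-$\lambda$ method for non-doubling measures (see \cite{To}), with the maximal function of Nazarov, Treil and Volberg \cite{NTV}.

\begin{lem}\label{test}
Let $\mu$ be a finite measure with $\cE_K(\mu_B)\le A\mu(16B)$ for all $B=B(x,r)$. Then $[\mu]\lesssim A$.
\end{lem}

\begin{proof}
For fixed $x$ the function $g(r)=\mu(B(x,r))/r$ is bounded, as it vanishes for $r<w(x)/2$. By \eqref{growth}, $g(r)^2\le32Ag(16r)$, so $g\le32A$. After multiplying $\mu$ by a constant we may assume that $32A=1$. Then
\[
\mu(B(x,r))\le r,\qquad\cE_K(\mu_B)\le\mu(16B),
\]
and by \eqref{dual} we have to show that $\|T\|\lesssim1$.

Any family of balls of positive measure, with bounded radii in $4^\ZZ$, contains countably many disjoint balls $B_i$ such that the $4B_i$ cover all the centres: choose a maximal disjoint subfamily in order of decreasing radius. Therefore
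\[
Mf(x)=\sup_{r\in4^\ZZ}\frac1{\mu(B(x,4r))}\int_{B(x,r)}|f|\,d\mu\qquad(0/0=0)
\]
is of weak type $(1,1)$ with constant $1$, and $\|Mf\|_2\lesssim\|f\|_2$.

Let $f\ge0$ be bounded and put $T_rf(x)=T(f1_{X\setminus B(x,r)})(x)$. Since $\int_{B(x,r)}f\,d\mu\lesssim rMf(x)$, summing \eqref{CZ} over annuli gives
\begin{equation}\label{tail}
|T(f1_{X\setminus B(x,4r)})(x')-T_rf(x)|\lesssim Mf(x),\qquad x'\in B(x,r).
\end{equation}
Let $\beta=1/300$, let $\gamma>0$ be a small absolute constant, and for $t>0$ put
\[
\Omega=\{Tf>t\},\qquad E=\{Tf>(1+\beta)t,\ Mf\le\gamma t\}.
\]

Fix $x\in E$. Let $r_0$ be the largest $r\in16^\ZZ$ with $T_rf(x)>(1+\beta/2)t$. By maximality, $T_{r_0}f(x)\le(1+\beta/2)t+C\gamma t$. Put $r_j=16^jr_0$ and $g_j=\mu(B(x,r_j))/r_j\le1$, and let $l\ge0$ be the first index with $g_{l+1}<2g_l$. Then $r_l\le16$, and $g_j\le2^{j-l}$ for all $j\ge0$. So
\[
0\le T_{r_0}f(x)-T_{r_l}f(x)\le\sum_{j<l}\frac1{r_j}\int_{B(x,r_{j+1})}f\,d\mu\lesssim\gamma t\sum_{j<l}g_{j+2}\lesssim\gamma t .
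\]
The ball $B=B(x,r_l)$ satisfies $\mu(16B)<32\mu(B)$. If $\gamma$ is small, \eqref{tail} shows that $T(f1_{X\setminus4B})$ differs on $B$ from $(1+\beta/2)t$ by at most $\beta t/4$. Hence
\begin{equation}\label{local}
B\subset\Omega,\qquad T(f1_{4B})>\beta t/4\quad\text{on }B\cap E .
\end{equation}

The set $G=B\cap\{T1_B\le64\}$ has measure at least $\mu(B)/2$. We claim that $T1_G\lesssim1$ on all of $X$. Given $z$, let $u=\inf_{y\in G}d(z,y)>0$ and pick $z'\in G$ with $d(z,z')\le2u$. The set $G\cap B(z,8u)$ contributes at most $8$ to $T1_G(z)$. By \eqref{CZ} the rest of $G$ contributes at most $T1_G(z')+C\le64+C$. This proves the claim, and so
\[
\int_GT(f1_{4B})\,d\mu=\int_{4B}f\,T1_G\,d\mu\lesssim\gamma t\mu(16B)\lesssim\gamma t\mu(B).
\]
For small $\gamma$, \eqref{local} now gives $\mu(G\cap E)\le\mu(B)/4$, whence $\mu(B\setminus E)\ge\mu(B)/4$.

Applying the covering statement to these balls, we get $\mu(E)\le32\sum\mu(B_i)\le128\mu(\Omega\setminus E)$. Since $E\subset\Omega$,
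\[
\mu\{Tf>(1+\beta)t\}\le\tfrac{128}{129}\,\mu\{Tf>t\}+\mu\{Mf>\gamma t\}.
\]
Integrate against $t\,dt$ over $(0,t_0)$. As $(1+\beta)^2<129/128$, the first term on the right can be absorbed on the left. Letting $t_0\to\infty$ gives $\|Tf\|_2\lesssim\|Mf\|_2$.
\end{proof}

\subsection{Probabilistic facts}
By separability, $[\mu_\Lambda]$ and $[\mu_\Lambda]_\bx$ are suprema of countably many random variables. For nonnegative measurable $\phi$ and $g$ we have
\begin{equation}\label{P1}
\EE\exp\Big(-\sum_{y\in\Lambda}\phi(y)\Big)\le\exp\Big(-\int(1-e^{-\phi})\,d\nu\Big),
\end{equation}
where $\phi$ may take the value $+\infty$, and
\begin{multline}\label{P2}
\EE\sum_{x\in\Lambda}g(x)\exp\Big(\sum_{y\in\Lambda\setminus\{x\}}\phi(x,y)\Big)\\
\le\int g(x)\exp\Big(\int(e^{\phi(x,y)}-1)\,d\nu(y)\Big)d\nu(x).
\end{multline}
For a Poisson process these are equalities, by the Laplace functional and Mecke's formula \cite{LP}. For independent points they follow from $1+u\le e^u$. Moreover, for disjoint sets $E_i$,
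\begin{equation}\label{P3}
P\big(\mu_\Lambda(E_i)\le t_i\text{ for all }i\big)\le\prod_iP\big(\mu_\Lambda(E_i)\le t_i\big).
\end{equation}
In the Poisson case the events are independent. In the other case, each vector $(w(\lambda_n)1_{E_i}(\lambda_n))_i$ is nonnegative with at most one nonzero entry, and is therefore negatively associated. Sums of independent negatively associated vectors are negatively associated \cite{JP}, which gives \eqref{P3}.

\section{The Carleson condition: sufficiency}\label{suff}

\begin{prop}\label{upper}
Suppose that \eqref{cluster} holds with $L\ge\max(1,[\sigma])$, and let $t\ge0$. Then $[\mu_\Lambda]\lesssim L+t$ with probability at least $1-4e^{-t}$.
\end{prop}

We first attach to each point a weight $h(x)$, large enough for a union bound over $\Lambda$, and a radius $R(x)$ below which the mean measure is very sparse. We then split the energy at this radius into a far part and a near part. In each part, the interaction of two points is charged to the one with the smaller weight and is controlled by an exponential moment.

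\subsection{The critical radius}
Define
\[
h(x)=\inf_{m\ge1}\,m\log\frac{2eL}{\theta_m(x)},\qquad R(x)=h(x)w(x).
\]
The infimum is infinite only if $\nu\{w\ge w(x)\}=0$. Such $x$ form a $\nu$-null set, on which we put $h=1$. From $\theta_m\le2L$ and \eqref{cluster} we get
\begin{equation}\label{entropy}
h\ge1,\qquad\theta_m\le2eLe^{-h/m},\qquad\int e^{-Lh}d\nu\le\sum_{m\ge1}(2e)^{-Lm}\le1 .
\end{equation}

\begin{lem}\label{sparse}
For $z\in X$, $r>0$ and $u\ge0$,
\[
\int_{B(z,4r)\cap\{R\ge ur\}}e^{R/(48r)}\,d\sigma\lesssim Lre^{-u/48}.
\]
\end{lem}

\begin{proof}
Let $E=B(z,r)\cap\{R\ge ur\}$. For $x\in E$ take $m=\lceil4r/w(x)\rceil$. Since $w(x)\le2r$, we have $4r\le mw(x)\le6r$. Hence $E\cap\{w\ge w(x)\}\subset\Gamma_m(x)$, and by \eqref{entropy}
\[
\sigma(\Gamma_m(x))=mw(x)\theta_m(x)\le12eLr\,e^{-R(x)/(6r)}\le12eLr\,e^{-u/6}.
\]
Letting $w(x)$ decrease to $\inf_Ew$ gives $\sigma(E)\lesssim Lre^{-u/6}$. Replacing $r$ by $4r$, we get $\sigma(B(z,4r)\cap\{R\ge ur\})\lesssim Lre^{-u/24}$. Now sum over the layers $u+j\le R/r<u+j+1$, $j\ge0$.
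\end{proof}

\subsection{Splitting the energy}
Define the far and near kernels by
\begin{gather*}
F(x,y)=\Re\frac1{D(x,y)+\max(R(x),R(y))},\\
V(x,y)=\frac{\min(d(x,y),R(x),R(y))}{d(x,y)^2}.
\end{gather*}
Both are symmetric and positive, and $F(x,y)\le1/R(y)$, $V\le1/d$.

\begin{lem}\label{split}
The kernel $F$ is positive semidefinite. For every finite positive measure $\eta$,
\[
\cE_K(\eta)\le2\cE_F(\eta)+4\cE_V(\eta),\qquad\cE_F(\eta)\le2\cE_K(\eta)+4\cE_V(\eta).
\]
\end{lem}

\begin{proof}
For $r>0$ the kernel $(D+r)^{-2}$ is a power series in $\langle x,y\rangle$ with positive coefficients. So $Q_r(\eta)=\iint(D+r)^{-2}d\eta\,d\eta$ is a positive semidefinite quadratic form on real measures. Since $\int_s^\infty(D+r)^{-2}dr=(D+s)^{-1}$,
\[
\cE_K(\eta)=\int_0^\infty Q_r(\eta)\,dr,\qquad\cE_F(\eta)=\int_0^\infty Q_r(\eta_{\{R\le r\}})\,dr .
\]
These formulas also hold for signed measures, which proves the first assertion. As $|D+r|^2\ge d^2+r^2$, for positive $\eta$ we have
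\[
\int_0^\infty Q_r(\eta_{\{R>r\}})\,dr\le\iint\int_0^{\min(R(x),R(y))}\frac{dr}{d(x,y)^2+r^2}\,d\eta\,d\eta\le2\cE_V(\eta).
\]
Both inequalities follow from $Q_r(\eta'\pm\eta'')\le2Q_r(\eta')+2Q_r(\eta'')$.
\end{proof}

The exponential moment of the near part will produce the much larger kernel
\[
V^*(x,y)=V(x,y)\exp\Big(\frac{R(y)}{200\,d(x,y)}\Big).
\]
The sparsity of $\sigma$ below the critical radius compensates for the extra factor.

\begin{lem}\label{near}
For every finite positive measure $\eta$ and every measurable set $E$,
\[
\cE_{V^*}(\eta,\sigma_E)\le\tfrac18\cE_V(\eta)+CL\big(\eta(X)+\sigma(E)\big).
\]
Moreover $\cE_V(\sigma_E)+\cE_F(\sigma_E)\lesssim L\sigma(E)$.
\end{lem}

\begin{proof}
Write $\Pi_r(\eta,\tau)=(\eta\otimes\tau)\{d\le r\}$. We first show that for all positive $\sigma$-finite measures and all $s>0$,
\begin{equation}\label{CS}
\Pi_r(\eta,\tau)\le s\,\Pi_{4r}(\eta,\eta)+s^{-1}\Pi_{4r}(\tau,\tau).
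\end{equation}
Say that a pair with $d(x,y)\le r$ is of the first type if $\tau(B(x,r))\le s\eta(B(y,r))$, and of the second type otherwise. Note that $B(y,r)\subset B(x,4r)$ and $B(x,r)\subset B(y,4r)$. So for fixed $x$ the partners $y$ of the first type have $\tau$-measure at most $s\eta(B(x,4r))$. For fixed $y$ the partners $x$ of the second type have $\eta$-measure at most $s^{-1}\tau(B(y,4r))$. Integration gives \eqref{CS}.

Now sort all pairs according to the $r\in2^\ZZ$ for which $r/2<d(x,y)\le r$. If $d(x,y)>R(x)$, then $r>R(x)$ and $V^*(x,y)\le4R(x)r^{-2}e^{R(y)/(100r)}$. By Lemma \ref{sparse} with $u=0$, these pairs contribute at most
\[
CL\int\sum_{r>R(x)}\frac{R(x)}r\,d\eta(x)\lesssim L\eta(X).
\]
If $d(x,y)\le R(x)$, then $R(x)>r/2$ and $V^*(x,y)\le4r^{-1}\psi(R(y)/r)$, where $\psi(u)=\min(1,u)e^{u/100}$. These pairs contribute at most
\[
4\sum_r\frac{\Pi_r(\eta^r,\tau^r)}r,\qquad\text{where }\eta^r=\eta_{\{R>r/2\}},\quad d\tau^r=\psi(R/r)\,d\sigma_E .
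\]
A pair is counted in $\Pi_{4r}(\eta^r,\eta^r)$ only if $d/4\le r<2\min(R(x),R(y))$. In that case $V\ge1/(8d)$, and the sum of $1/r$ over these $r$ is at most $8/d$. Thus
\[
\sum_r\frac{\Pi_{4r}(\eta^r,\eta^r)}r\le64\,\cE_V(\eta).
\]
In $\Pi_{4r}(\tau^r,\tau^r)$ we may restrict to $R(y)\ge R(x)$ at the cost of a factor $2$. Lemma \ref{sparse} with $u=R(x)/r$ then gives
\[
\sum_r\frac{\Pi_{4r}(\tau^r,\tau^r)}r\lesssim L\int_E\sum_r\psi\Big(\frac{R(x)}r\Big)e^{-R(x)/(48r)}\,d\sigma(x)\lesssim L\sigma(E).
\]
The first assertion follows from \eqref{CS} with $s=2^{-11}$.

Taking $\eta=\sigma_E$ and using $V\le V^*$ gives $\cE_V(\sigma_E)\lesssim L\sigma(E)$, first when $w$ is bounded below on $E$ and then in general. The bound for $\cE_F(\sigma_E)$ follows from Lemma \ref{split}, since $\cE_K(\sigma_E)\le L\sigma(E)$ by \eqref{dual}.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}
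We need a Chernoff bound which holds simultaneously for all balls centred on $\Lambda$.

\begin{lem}\label{chernoff}
Let $\phi\ge0$ be measurable on $X\times X$. With probability at least $1-2e^{-t}$ we have, for all $x\in\Lambda$ and $r>0$,
\[
\sum_{\substack{y\in\Lambda\cap B(x,r)\\y\ne x}}\phi(x,y)\le2\int_{B(x,r)}(e^{\phi(x,y)}-1)\,d\nu(y)+2+(L+t)h(x).
\]
\end{lem}

\begin{proof}
Denote the integral by $I(x,r)$. For $j=0,1,\dots$ let $E_j(x)=\{y:I(x,d(x,y))\le j\}$. This is the union of the nested balls $B(x,r)$ with $I(x,r)\le j$, so the integral over $E_j(x)$ is at most $j$. If the inequality fails for $(x,r)$, then with $j=\lceil I(x,r)\rceil$ the sum over $E_j(x)$ exceeds $2j+(L+t)h(x)$. By Markov's inequality, \eqref{P2} and \eqref{entropy}, the expected number of such pairs $(x,j)$ is at most
\[
\sum_{j\ge0}\int e^{-2j-(L+t)h}\,e^j\,d\nu\le2e^{-t}.\qedhere
\]
\end{proof}

We apply the lemma to the two functions which vanish when $h(y)<h(x)$ and are otherwise given by
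\[
\phi_1=h(x)w(y)F(x,y),\qquad\phi_2=\tfrac1{200}h(x)w(y)V(x,y).
\]
Where they do not vanish we have $h(x)w(y)\le R(y)$. So $\phi_1\le1$ and $\phi_2\le R(y)/(200d)$, and therefore
\[
e^{\phi_1}-1\le2h(x)w(y)F,\qquad e^{\phi_2}-1\le\phi_2e^{\phi_2}\le\tfrac1{200}h(x)w(y)V^* .
\]
Put $A=L+t$. Divide the resulting inequalities by $h(x)$ and $h(x)/200$ respectively, and add the diagonal terms $w(x)F(x,x)\le1$ and $w(x)V(x,x)=1$. With probability at least $1-4e^{-t}$ we obtain, for all $x\in\Lambda$ and $r>0$,
\begin{align}
\int_{B(x,r)\cap\{h\ge h(x)\}}F(x,y)\,d\mu_\Lambda(y)&\le4\int_{B(x,r)}F(x,y)\,d\sigma(y)+CA,\label{farpt}\\
\int_{B(x,r)\cap\{h\ge h(x)\}}V(x,y)\,d\mu_\Lambda(y)&\le2\int_{B(x,r)}V^*(x,y)\,d\sigma(y)+CA.\label{nearpt}
\end{align}

Fix such an outcome, and let $\mu$ be the restriction of $\mu_\Lambda$ to a finite set. Let $B=B(z,r)$. For $x\in B$ we have $B\subset B(x,4r)\subset16B$. Integrate \eqref{farpt} and \eqref{nearpt}, with radius $4r$, against $\mu_B$. By symmetry the left sides become at least half of the corresponding energies. Using the positive semidefiniteness of $F$ in the first case and Lemma \ref{near} in the second, we get
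\begin{align*}
\cE_F(\mu_B)&\le8\cE_F(\mu_B,\sigma_{16B})+CA\mu(B)\\
&\le\tfrac12\cE_F(\mu_B)+32\cE_F(\sigma_{16B})+CA\mu(B),\\
\cE_V(\mu_B)&\le4\cE_{V^*}(\mu_B,\sigma_{16B})+CA\mu(B)\\
&\le\tfrac12\cE_V(\mu_B)+CA(\mu+\sigma)(16B).
\end{align*}
The energies of $\mu_B$ are finite, and $\cE_F(\sigma_{16B})\lesssim L\sigma(16B)$ by Lemma \ref{near}. So Lemma \ref{split} gives $\cE_K(\mu_B)\lesssim A(\mu+\sigma)(16B)$. Consequently
\[
\cE_K((\mu+\sigma)_B)\le2\cE_K(\mu_B)+2\cE_K(\sigma_B)\lesssim A(\mu+\sigma)(16B).
\]
Lemma \ref{test}, applied to $\mu+\sigma$, yields $[\mu]\lesssim A$. Exhausting $\Lambda$ by finite sets finishes the proof.\qed

\medskip
The only property of $\Lambda$ used here is \eqref{P2}. So Proposition \ref{upper} holds for independent points without \eqref{diffuse}. It also holds for determinantal processes with Hermitian kernels, for which \eqref{P2} follows by expanding the product over $y$ and applying Hadamard's inequality.

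\section{The Carleson condition: necessity}\label{nec}

\begin{lem}\label{mean}
If $P([\mu_\Lambda]\le A)\ge p>0$, then $[\sigma]\le2A+2\log(1/p)$.
\end{lem}

\begin{proof}
If $\|f\|\le1$, then $\phi=w|f|^2\le1$, so $1-e^{-\phi}\ge\phi/2$. By \eqref{P1}, $pe^{-A}\le\exp(-\frac12\int|f|^2d\sigma)$.
\end{proof}

In the next statement we set $C_0=0$ and $\varepsilon=1$ if $\Lambda$ is a Poisson process.

\begin{prop}\label{lower}
Let $A\ge1$. Suppose that $[\sigma]_\bx\le A$ and $P([\mu_\Lambda]_\bx\le A)\ge e^{-A}$. Then \eqref{cluster} holds with $L=2L_0$, where $L_0=\max(64A,16AC_0,1/\varepsilon)$.
\end{prop}

\begin{proof}
Fix $m$, and note that $\theta_m\le A$. Let
\[
X_1=\{x:\ \theta_m(x)>16AC_0(mw(x))^\varepsilon\}.
\]
Outside $X_1$ we have $(\theta_m/L_0)^{L_0m}\le(\theta_m/L_0)^{1/\varepsilon}\le mw$. Hence
\begin{equation}\label{outside}
\int_{X\setminus X_1}(\theta_m/L_0)^{L_0m}d\nu\le m\sigma(X)\le2Am .
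\end{equation}

\emph{The probability of one cluster.} For $x\in X_1$ put $\Gamma=\Gamma_m(x)$ and $Y_x=\mu_\Lambda(\Gamma)/(mw(x))$. We claim that
\begin{equation}\label{tilt}
P(Y_x>A)\ge\frac12\Big(\frac{\theta_m(x)}{16A}\Big)^{64Am}.
\end{equation}
Let $s=16A/\theta_m(x)\ge16$ and $Z=\#(\Lambda\cap\Gamma)$. Define a new law $P_s$ by multiplying the intensity on $\Gamma$ by $s$. For independent points this means multiplying $p_n$ by $s$ on $\Gamma$ and by $(1-sp_n(\Gamma))/(1-p_n(\Gamma))\le1$ elsewhere. This is possible because \eqref{diffuse} gives $p_n(\Gamma)\le C_0(mw(x))^\varepsilon<1/s$. In both models, the new law of the finite configuration $\Lambda\cap\Gamma$ has density at most $s^Z$ with respect to the old one.

Each point of $\Gamma$ contributes between $1/m$ and $2$ to $Y_x$. So under $P_s$ the variable $Y_x$ has mean $16A$ and variance at most $32A$, while $Z$ has mean at most $16Am$. The inequalities of Chebyshev and Markov give
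\[
\tfrac12\le P_s(Y_x>A,\ Z\le64Am)\le s^{64Am}P(Y_x>A),
\]
which is \eqref{tilt}.

\emph{Selection of disjoint clusters.} Go through the sets $X_1\cap\{2^{-j-1}A<\theta_m\le2^{-j}A\}$ in the order $j=0,1,\dots$ From each, add a maximal collection of points $x_i$ such that all the sets $\Gamma_m(x_i)$ chosen so far are disjoint. These sets have positive $\sigma$-measure, so there are countably many. By construction, for each $x\in X_1$ there is an $i$ with $\theta_m(x)\le2\theta_m(x_i)$ and a point $y\in\Gamma_m(x)\cap\Gamma_m(x_i)$. Then $w(x)\le w(y)\le2mw(x_i)$, and likewise $w(x_i)\le2mw(x)$. Also
\[
d(x,x_i)\le2mw(x)+2mw(x_i)\le6m^2w(x_i).
\]
So $x$ belongs to $B(x_i,6m^2w(x_i))\cap\{w\ge w(x_i)/(2m)\}$, a set of $\nu$-measure at most $12Am^3$.

If $[\mu_\Lambda]_\bx\le A$, then $Y_{x_i}\le A$ for all $i$. By \eqref{P3} and the hypothesis, $\sum_iP(Y_{x_i}>A)\le A$. Together with \eqref{tilt} this gives
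\[
\int_{X_1}\Big(\frac{\theta_m}{32A}\Big)^{64Am}d\nu\le12Am^3\sum_i\Big(\frac{\theta_m(x_i)}{16A}\Big)^{64Am}\le24A^2m^3 .
\]
Adding \eqref{outside}, we get $\int(\theta_m/L_0)^{L_0m}d\nu\le26A^2m^3\le2^{2L_0m}$. Replacing $L_0$ by $2L_0$ divides the integrand by at least $2^{2L_0m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carleson}]
Clearly (a) implies (b). Lemma \ref{mean} and \eqref{growth} show that (b) implies (c). Under (c) the hypotheses of Proposition \ref{lower} hold for large $A$, which gives (d). Under (d) we may increase $L$ so that $L\ge2[\sigma]$, and Proposition \ref{upper} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gram}]
The upper bound for $\EE\|G_\Lambda\|$ follows by integrating the tail estimate of Proposition \ref{upper}. Conversely, suppose that $A_0=1+\EE\|G_\Lambda\|$ is finite. Then $P([\mu_\Lambda]\le2A_0)\ge1/2$, so $[\sigma]\le6A_0$ by Lemma \ref{mean}. By \eqref{growth}, Proposition \ref{lower} applies with $A=12A_0$. It gives \eqref{cluster} with $L=128A\ge\max(1,[\sigma])$.
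\end{proof}

\section{Separation and proof of Theorem \ref{main}}\label{sep}

The following extends Cochran's theorem \cite{Co} and its Poisson version \cite{HM}. The metric $\rho$ need not be locally doubling, so the proof avoids a decomposition into cells.

\begin{prop}\label{separation}
A random sequence is separated with probability $1$ if {\rm(S)} holds, and with probability $0$ otherwise.
\end{prop}

\begin{proof}
Under (S), almost surely only finitely many pairs are at distance less than $\delta$. Since the points are distinct, $\Lambda$ is separated.

Conversely, suppose that with probability $p>0$ all distances are at least $2\delta$. Let $\Delta(x)=\{y:\rho(x,y)<\delta\}$. On this event $\Delta(x)$ contains at most one point of $\Lambda$. So \eqref{P1} with $\phi=1_{\Delta(x)}$ gives $\nu(\Delta(x))\le2\log(e/p)$ for every $x$.

Split $\Lambda$ into two independent parts $\Lambda',\Lambda''$, with intensities $\nu',\nu''$. For a Poisson process take $\nu'=\nu''=\nu/2$. For independent points take any partition of the indices. Let $g(x)=\nu''(\Delta(x))$. On the event above, the sets $\Delta(x)$, $x\in\Lambda'$, are disjoint and contain no point of $\Lambda''$. Applying \eqref{P1} first to $\Lambda''$, conditionally on $\Lambda'$, and then to $\Lambda'$, we find
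\[
p\le\EE\exp\Big(-\sum_{x\in\Lambda'}g(x)\Big)\le\exp\Big(-\int(1-e^{-g})\,d\nu'\Big).
\]
As $g\le2\log(e/p)$, the quantity $\int g\,d\nu'=(\nu'\otimes\nu'')\{\rho<\delta\}$ is bounded in terms of $p$ alone. In the Poisson case $\nu'\otimes\nu''=\nu_2/4$. For independent points, $\nu_2/4$ is the average of $\nu'\otimes\nu''$ over partitions made by tossing fair coins. In both cases (S) follows.
\end{proof}

By the theorem of \cite{AHMR} quoted in the introduction, Theorem \ref{main} follows from Theorem \ref{carleson} and Proposition \ref{separation}.

\section{Interpolation in Dirichlet spaces}\label{appl}

When (M) holds, a sufficient condition for (C) is that for some $q,c>0$
\begin{equation}\label{easy}
\int\theta_m^q\,d\nu\le e^{cm},\qquad m=1,2,\dots
\end{equation}
Indeed, if $L\ge\max(1,2e[\sigma],q+c)$, then $(\theta_m/L)^{Lm}\le\theta_m^qe^{q-Lm}\le\theta_m^qe^{-cm}$.

This explains why (C) does not appear in \cite{CHKW} for $0<\alpha\le1$. For a Steinhaus sequence in these spaces, $p_n(B(x,r))\lesssim r^{1+\gamma}$ with some $\gamma>0$. Under (M) we get $\theta_m\lesssim(mw)^\gamma$, and so $\int\theta_m^{1/\gamma}d\nu\lesssim m$.

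\subsection{Proof of Corollary \ref{power}}
Assume (M), and (S) with $\delta\le1/2$. We verify \eqref{easy}. Here $\rho$ is an increasing function of the Bergman distance. Partition $\BB$ into cells $Q$ of $\rho$-diameter less than $\delta$, each containing a Bergman ball of a fixed radius. We claim that
\[
\sum_Q\nu(Q)^{q+1}<\infty\qquad\text{for some }q\ge1 .
\]
For a Poisson process this follows from (S), with $q=1$. For independent points take $q=1/\varepsilon$. The cells with $\sup_np_n(Q)\le\nu(Q)/2$ satisfy $\nu(Q)^2\le2\nu_2(Q\times Q)$, so their contribution is finite by (S). For any other cell and any $x\in Q$, the inclusion $Q\subset B(x,3w(x))$ and \eqref{diffuse} give $\nu(Q)\lesssim w(x)^\varepsilon$. Thus $\nu(Q)^{q+1}\lesssim\sigma(Q)$, and the claim follows.

If $y\in\Gamma_m(x)$, then $1-\rho(x,y)^2\ge m^{-2}$, so the Bergman distance from $x$ to $y$ is at most $C\log(2m)$. Write $Q\sim Q'$ if the two cells are within this distance. Invariant volume grows exponentially, so each cell has at most $Cm^\kappa$ such neighbours, for some $\kappa$. Since $\theta_m(x)\le2\nu(\Gamma_m(x))$, H\"older's inequality gives
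\[
\int\theta_m^q\,d\nu\le2^q\sum_Q\Big(\sum_{Q'\sim Q}\nu(Q')\Big)^{q+1}\lesssim m^{\kappa(q+1)}\sum_Q\nu(Q)^{q+1}.
\]
This proves \eqref{easy}.\qed

\subsection{An example with singular arguments}
Let $\lambda_n=r_n\xi_n$, where $0<r_n\to1$ and the $\xi_n$ are independent with a common Ahlfors $s$-regular law on the circle, $0<s\le1$. Let $N_j$ be the number of radii with $2^{-j-1}<1-r_n\le2^{-j}$. Then $\Lambda$ is almost surely interpolating for $\cD_\alpha$ if and only if
\[
\begin{cases}
\sum_j2^{-sj}N_j^2<\infty,&0\le\alpha<1-s/2,\\
\sum_j2^{-(1-\alpha)j}N_j<\infty,&1-s/2\le\alpha<1.
\end{cases}
\]
Indeed, \eqref{diffuse} holds for $\varepsilon<s$. Counting pairs in thin annuli shows that (S) is equivalent to the convergence of the first series. The second series is comparable to the total mass of $\sigma$. With $a=1-\alpha$ we have
\[
\sup_x\int|k(x,y)|\,d\sigma(y)\lesssim\sum_j2^{-aj}N_j\sum_{i=0}^j2^{(a-s)i},
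\]
and (M) holds if this is finite, by Schur's test and \eqref{dual}. If $a>s/2$, it is finite whenever the first series converges. If $a\le s/2$, it is finite whenever the second series converges, and then so does the first. Corollary \ref{power} gives the assertion. The case $s=1$ contains the breakpoint $\alpha=1/2$ of \cite{CHKW}.

\subsection{Proof of Theorem \ref{examples}}
(i) For large $j$ let $I_j$ be the arc of length $\ell_j=e^{-2^j}$ centred at $e^{i/j}$. Let $\nu_j$ be the uniform probability measure on $A_j=(1-\ell_j^2)I_j$, and let $\nu=\sum\nu_j$. For $x,y\in A_j$ we have $|k(x,y)|\simeq2^j$. If $y\in A_j$ and $x$ lies on another arc, then $|k(x,y)|\lesssim\log j$. So on the arcs
\[
\int|k(x,y)|\,d\sigma(y)\lesssim1+\sum_j2^{-j}\log j,
\]
and (M) holds by Schur's test.

If $x,y\in A_j$ and $|x-y|\ge\ell_j^{3/2}$, then $|k(x,y)|\le(3/4+o(1))k(x,x)$, so $\rho(x,y)\ge1/2$. Points on different arcs also satisfy $\rho\ge1/2$. Therefore $\nu_2\{\rho<1/2\}\lesssim\sum\ell_j^{1/2}$, and (S) holds.

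However, $A_j$ lies in a ball of radius $O(2^{-j})$, and $w\simeq2^{-j}$ on $A_j$. The numbers $\#(\Lambda\cap A_j)$ are independent Poisson variables of mean $1$, so they are almost surely unbounded. Hence $[\mu_\Lambda]_\bx=\infty$ almost surely, and (C) fails by Theorem \ref{carleson}.

(ii) Put $s_0=1$, and $c_j=e^{-1/s_{j-1}}$, $s_j=c_j^3$ for $j\ge1$. Let $c_0=1-\sum_{j\ge1}c_j>0$, and define
\[
g_s(u)=\frac{su}{1-(1-s)u},\qquad\frac1{k(z,\zeta)}=\sum_{j\ge0}c_j\big(1-g_{s_j}(z\bar\zeta)\big).
\]
The $g_s$ have nonnegative Taylor coefficients with sum $1$, so $k$ has the form \eqref{kernel}. We have $\Re(1-g_s)\ge0$ and $|1-g_s(u)|\le\min(2,|1-u|/s)$.

For $j\ge1$ place $n_j=\lceil1/(j^2c_j)\rceil$ independent uniform points on the circle $|z|^2=1-s_j$. On this circle $w$ is a constant $w_j$. The $j$-th term of the series contributes $c_j/(2-s_j)$ to it, and the others contribute $o(c_j)$. Thus $w_j=(1/2+o(1))c_j$ and $\sum n_jw_j<\infty$. So (M) holds by Theorem \ref{zero}.

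Consider two points of the $j$-th circle at angular distance $\varphi$, with $j$ large. If $\varphi\ge Cs_j$, then $|g_{s_j}|\le1/4$, so $d\ge3c_j/4$ and $\rho\ge1/2$. For points on circles $i<j$ we have $1-\rho^2\le4w_j/w_i$, which tends to $0$ as $j\to\infty$. Hence $\nu_2\{\rho<1/2\}\lesssim1+\sum n_j^2s_j<\infty$, and (S) holds.

On the other hand, if $\varphi\le c_js_{j-1}$, then
\[
d\le\frac{s_j+\varphi}{s_{j-1}}+2\sum_{i\ge j}c_i\le(3+o(1))c_j\le7w_j .
\]
So $\theta_7\gtrsim n_jc_js_{j-1}\ge s_{j-1}/j^2$ on the $j$-th circle. Since $n_j\ge j^{-2}e^{1/s_{j-1}}$, we get $\int\theta_7^q\,d\nu=\infty$ for every $q>0$. Thus (C) fails.\qed

\section{Annex: proof of Theorem \ref{zero}}

The numbers $w_n=w(\lambda_n)$ are not random, and $\sigma(\BB)=\sum w_n$. By \eqref{kernel}, $1-1/k=\sum_{j\ge1}\beta_j\langle z,\zeta\rangle^j$ with $\beta_j\ge0$ and $\sum\beta_j\le1$. The recursion $a_j=\sum_{i=1}^j\beta_ia_{j-i}$ gives $a_j\le1$. So $H$ is contractively contained in the Drury--Arveson space, and hence in the Hardy space of $\BB$. Thus $[p_n]\le1$, and $[\sigma]=\sum w_n$. This proves the statements about (M).

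If $\sum w_n<\infty$ we use the argument of Shapiro and Shields \cite{SS}. By the Pick property there is a contractive multiplier which vanishes at $\lambda_n$ and equals $\rho(0,\lambda_n)=\sqrt{1-w_n}$ at $0$. Any weak cluster point in $H$ of the partial products of these multipliers vanishes on $\Lambda$ but not at $0$.

Suppose that $\sum w_n=\infty$. Let $P_n$ be the orthogonal projection onto the functions vanishing at $\lambda_1,\dots,\lambda_n$. The operator $\EE P_n$ commutes with the rotations of each coordinate. So for every monomial $f\in H$ of norm one we have $\EE P_nf=u_nf$, where $u_n=\EE\|P_nf\|^2$. The function $P_nf-P_{n+1}f$ agrees with $P_nf$ at $\lambda_{n+1}$, and therefore
\[
\|P_nf\|^2-\|P_{n+1}f\|^2=\|P_nf-P_{n+1}f\|^2\ge w_{n+1}|(P_nf)(\lambda_{n+1})|^2 .
\]
Take expectations and apply Jensen's inequality in $\lambda_1,\dots,\lambda_n$. This gives
\[
u_n-u_{n+1}\ge w_{n+1}u_n^2\,\EE|f(\lambda_{n+1})|^2\ge c_fw_{n+1}u_n^2,
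\]
with $c_f>0$ independent of $n$. (A similar recursion occurs in the analysis of randomly pivoted Cholesky factorization \cite{CETW}.) Since $\sum w_n=\infty$, the decreasing sequence $u_n$ tends to $0$. So almost surely every monomial is orthogonal to all functions of $H$ vanishing on $\Lambda$, and the only such function is $0$.\qed

\end{document}
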